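\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thelemma}{\arabic{section}.\arabic{lemma}}
\renewcommand{\thethm}{\arabic{section}.\arabic{thm}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\dd}{\mathfrak d}
\newcommand{\K}{\mathbf K}

\title{Graded Lie algebras and the pseudo-stabilization problem for
prolonged group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Lie algebra of vector fields pseudo-stabilizes at order $k$ if its generic
orbits on the jet spaces of orders $k$ and $k+1$ have the same dimension,
while the orbits on some higher jet space are larger. Olver determined the
groups with this property in the plane and, in higher dimensions, for $k=0$.
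We solve the problem for every order and for any numbers of independent and
dependent variables. In each case there is exactly one such algebra, up to a
local change of variables. It is spanned by the translations of $x$, the
translations of $u$ by polynomials in $x$ of degree at most $k$, and the
dilation $x\cdot\partial_x+(k+1)u\cdot\partial_u$. The result holds for point
and contact vector fields, smooth or analytic, and the algebra is not assumed
to be transitive or finite-dimensional. We also solve the problem for integral
curves of an arbitrary bracket-generating distribution, and we bound the
growth of orbit dimensions in general.
\end{abstract}

\section*{Introduction}

The differential equations and variational problems admitting a given
transformation group are written in terms of its differential invariants.
Before computing the invariants one wants to know how many there are of each
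order. Let the group act on a manifold $M$ of dimension $p+q$, let
$J^k=J^k(M,p)$ be the space of $k$-jets of $p$-dimensional submanifolds, and
let $s_k$ be the dimension of a generic orbit in $J^k$. Then there are
$\dim J^k-s_k$ independent invariants of order at most $k$.

The sequence $s_k$ is non-decreasing. For an effective analytic action of a
Lie group on a connected manifold it eventually reaches the dimension of the
group. This is the stabilization theorem of Ovsiannikov \cite{ovs}; see
\cite{ol00} for the smooth case. The order at which this happens is the least
order at which a moving frame exists \cite{fo}.

It is tempting to stop the computation as soon as two consecutive terms of the
sequence agree. Olver \cite{ol94,ol95} observed that this can give a wrong
answer. For the planar algebra
\[
\langle \partial_x,\ \partial_u,\ x\partial_u,\ \ldots,\ x^k\partial_u,\
x\partial_x+(k+1)u\partial_u\rangle
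\]
one has $s_k=s_{k+1}=k+2$ but $s_{k+2}=k+3$. He called this phenomenon
{\it pseudo-stabilization} and proved that it occurs at most once for a given
group. From Lie's list of transformation groups of the plane he found that
there are essentially no other planar examples. In \cite{ol97} he began the
classification in arbitrary dimension and proved that a point transformation
group which pseudo-stabilizes at order zero is equivalent to the group of
translations and dilations.

To our knowledge the higher orders have remained open outside the plane. Later
work on prolonged actions has dealt with other questions, such as singular
orbits \cite{ol00}, freeness \cite{op,ao}, finite generation of invariants
\cite{kl} and their count for particular geometric structures \cite{kr}. The
planar argument does not extend, because there is no list of the Lie algebras
of vector fields in an arbitrary number of variables.

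Our main purpose is to complete the classification. For $p,q\ge1$ and $k\ge0$
put
\begin{equation}\label{model}
\begin{gathered}
\dd_k=\langle\, \partial_{x^i},\ x^\alpha\partial_{u^a},\ \Delta
\ \mid\ 1\le i\le p,\ 1\le a\le q,\ |\alpha|\le k\,\rangle,\\
\Delta=\sum_i x^i\partial_{x^i}+(k+1)\sum_a u^a\partial_{u^a}.
\end{gathered}
\end{equation}
We prove that {\it every Lie algebra of point or contact vector fields which
pseudo-stabilizes at order $k$ is locally equivalent to $\dd_k$}
(Theorem~\ref{main}). We first determine the abstract Lie algebra and then its
realization. There are three steps.
\begin{itemize}
\item The equality $s_k=s_{k+1}$ forces the isotropy algebra of a $k$-jet to
act on the Cartan distribution by scalars. The orbits can grow again only if
one of these scalars is non-zero.
\item Such an element makes the algebra transitive on $J^k$. An argument with
$sl(2)$ shows that it spans the isotropy algebra.
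\item The element defines a grading of the algebra, and the grading fixes the
realization.
\end{itemize}
The symbol algebra of a distribution and the filtration which we use are due
to Tanaka \cite{tan} and Weisfeiler \cite{wei}. Splitting a filtration by
means of a grading element is also a classical device; compare \cite{kn}.

The paper is arranged as follows. In Section I we state the problem precisely
and carry out the first step. Section II contains the Lie-algebraic part of
the argument. In Section III we obtain the classification, apply it to the
order of stabilization, and prove a general bound for the growth of the
numbers $s_k$. The results are summarized in the last section.

\section{Reduction of the problem}

All objects are real smooth, real analytic or holomorphic, and $\K$ denotes
${\bf R}$ or ${\bf C}$ accordingly. Lie algebras of vector fields may have
infinite dimension. For such an algebra $\g$ and a point $w$ we put
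\[
\g(w)=\{X(w): X\in\g\},\qquad \h(w)=\{X\in\g: X(w)=0\}.
\]
If $X(w)=0$, the linear part $A_X(w)$ of $X$ is the endomorphism of the
tangent space given by $A_X(w)V(w)=[V,X](w)$. Thus $x\partial_x$ has linear
part $1$ at the origin.

\subsection{Towers of jet spaces}

We use only two properties of jet spaces, and it is convenient to isolate
them. A {\it tower} is a sequence of manifolds $M_k$, distributions
$H_k\subset TM_k$ and submersions $\pi:M_{k+1}\to M_k$ with fibres of positive
dimension, satisfying the following conditions.
\begin{itemize}
\item[(T1)] $M_{k+1}$ is a submanifold of the bundle of $p$-dimensional
subspaces of $H_k$, the map $\pi$ is the bundle projection, and
$H_{k+1}(L)=\pi_*^{-1}(L)$ for $L\in M_{k+1}$.
\item[(T2)] An endomorphism of $H_k(w)$ which preserves all the subspaces $L$
in a non-empty open subset of $\pi^{-1}(w)$ is a scalar.
\end{itemize}
Since the fibres have positive dimension, $H_k$ has rank at least two.

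A {\it symmetry} $X$ of the tower is a sequence of vector fields $X^{(k)}$
preserving $H_k$, where $X^{(k+1)}$ is the restriction to $M_{k+1}$ of the
natural lift of $X^{(k)}$. We usually omit the superscript. If $\pi(L)=w$,
then
\begin{equation}\label{lift}
X(L)=0\quad\Longleftrightarrow\quad X(w)=0\ \mbox{ and }\ A_X(w)L\subset L.
\end{equation}

We have three examples in mind.
\begin{enumerate}
\item {\it Point vector fields.} Here $M_k=J^k(M,p)$ for $k\ge0$,
$H_0=TM$, and $H_k$ is the Cartan distribution. A $(k+1)$-jet of a submanifold
is identified with the tangent space of its lift to $J^k$. Every vector field
on $M$ prolongs to a symmetry.
\item {\it Contact vector fields.} Here $q=1$, $M_1$ is an open subset of
$J^1(M,p)$, and $M_k$ is the part of $J^k$ above it. The tower starts at
$k=1$, and every contact vector field on $M_1$ prolongs to a symmetry.
\item {\it Integral curves.} Here $p=1$, $H_0$ is a bracket-generating
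distribution of rank at least two on $M_0$, and $M_{k+1}$ consists of all
lines in $H_k$. Every vector field preserving $H_0$ prolongs to a symmetry.
\end{enumerate}
In all three cases $H_k$ is bracket-generating, because
$H_{k+1}+[H_{k+1},H_{k+1}]=\pi_*^{-1}H_k$.

\begin{lemma}
The three examples are towers.
\end{lemma}
{\bf Proof.} Only (T2) needs checking. An endomorphism has finitely many
eigenspaces, so it is a scalar if its eigenvectors fill a non-empty open set.
This settles the third example.

In the first two, let $A$ preserve all the subspaces near $L$ in the fibre.
In jet coordinates $H_k(w)=L\oplus(S^kL^*\otimes\K^q)$, and these subspaces are
the graphs
\[
L_\sigma=\{v+i_v\sigma: v\in L\},\qquad
\sigma\in S^{k+1}L^*\otimes\K^q\ \mbox{ small}.
\]
For $\sigma=\ell^{k+1}\otimes e\ne0$ we have $L_\sigma\cap L=\ker\ell$. Hence
$A$ preserves $L$ and all its hyperplanes, and so every non-zero vector of $L$
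is an eigenvector. The same applies to each $L_\sigma$. For $v\ne0$ the map
$\sigma\mapsto i_v\sigma$ is surjective, so the union of the $L_\sigma$
contains a non-empty open set. Thus $A$ is a scalar. \hfill$\Box$

\subsection{Pseudo-stabilization and isotropy}

Let $\g$ be a Lie algebra of symmetries of a tower, and put
$s_k(w)=\dim\g(w)$ for $w\in M_k$. For $z\in M_m$ and $k\le m$ we denote by
$z_k$ the projection of $z$ to $M_k$, and we write $s_k(z)$ for $s_k(z_k)$.
The point $z$ is {\it regular} if $s_k$ is constant near $z_k$ for every
$k\le m$. The functions $s_k$ are bounded and lower semicontinuous, so the
regular points form a dense open set.

We say that $\g$ {\it pseudo-stabilizes at order $k$} at a regular point
$z\in M_m$ if
\begin{equation}\label{ps}
s_k(z)=s_{k+1}(z)<s_m(z).
\end{equation}
For analytic vector fields on a connected manifold, the value of $s_k$ at a
regular point is its maximum, and (\ref{ps}) is the usual definition. A smooth
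algebra may behave differently in different regions, which is why we give the
definition locally.

\begin{lemma}\label{image}
Let $\g$ be a Lie algebra of vector fields such that $\dim\g(\cdot)$ is
constant near $w$. For $X\in\h(w)$, the image of $A_X(w)$ lies in $\g(w)$.
\end{lemma}
{\bf Proof.} By the Frobenius theorem, $\g(w)$ is the common kernel of the
differentials $dI(w)$ of the local invariants of $\g$. Differentiating $XI=0$
at $w$ gives $dI(w)\circ A_X(w)=0$. \hfill$\Box$

\begin{lemma}\label{reduction}
Let $\g$ pseudo-stabilize at order $k$ at $z$. Then for all $w$ near $z_k$ and
all $X\in\h(w)$, the restriction of $A_X(w)$ to $H_k(w)$ is a scalar. For
$w=z_k$ at least one of these scalars is non-zero.
\end{lemma}
{\bf Proof.} For $L$ near $z_{k+1}$ and $w=\pi(L)$ we have
$s_{k+1}(L)=s_k(w)$. Hence $\pi_*:\g(L)\to\g(w)$ is an isomorphism and
$\h(L)=\h(w)$. The first assertion now follows from (\ref{lift}) and (T2).

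For $k\le l<m$ consider the statement
\[
(P_l)\qquad s_l(z)=s_{l+1}(z),\ \mbox{ and }\ A_X(z_l)H_l(z_l)=0\ \mbox{ for
all } X\in\h(z_l).
\]
If the second assertion fails, then $(P_k)$ holds. We show that $(P_l)$
implies $(P_{l+1})$ when $l+1<m$. This gives $s_m(z)=s_k(z)$, contrary to
(\ref{ps}).

Let $X\in\h(z_{l+1})$ and $v\in H_{l+1}(z_{l+1})$. Since
$\pi_*v\in H_l(z_l)$, we have
\[
\pi_*A_X(z_{l+1})v=A_X(z_l)\pi_*v=0.
\]
By Lemma~\ref{image} the vector $A_X(z_{l+1})v$ lies in $\g(z_{l+1})$, and
$\pi_*$ is injective on this space because $s_l(z)=s_{l+1}(z)$. So the vector
is zero. By (\ref{lift}), $X$ vanishes at $z_{l+2}$. Thus
$\h(z_{l+2})=\h(z_{l+1})$, and $(P_{l+1})$ holds. \hfill$\Box$

\section{Lie algebras with scalar isotropy}

In this section we find all Lie algebras of symmetries of a
bracket-generating distribution which have the properties obtained in
Lemma~\ref{reduction}.

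\subsection{Graded Lie algebras}

Let $H$ be a bracket-generating distribution. Denote by $H^i(w)$ the span of
the values at $w$ of the iterated brackets of at most $i$ sections of $H$, and
put $H^0=0$. Where the $H^i$ have constant rank, the bracket of vector fields
induces a graded nilpotent Lie algebra structure on
\[
\m(w)=\bigoplus_{i\ge1}\m_{-i},\qquad \m_{-i}=H^i(w)/H^{i-1}(w).
\]
This is the {\it symbol algebra} of $H$ \cite{tan}. It is generated by
$\m_{-1}$.

Conversely, let $\m$ be a finite-dimensional negatively graded Lie algebra
generated by $\m_{-1}$. Its simply connected group carries the left-invariant
distribution defined by $\m_{-1}$, whose symbol algebra is $\m$. This
distribution is preserved by the left translations and by the dilations, which
are the automorphisms acting on $\m_{-i}$ as $t^i$. The infinitesimal
generators of these transformations form a Lie algebra of dimension
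$\dim\m+1$, which we denote by $\dd(\m)$. Its isotropy algebra at each point is
spanned by an element acting on the distribution as the identity.

\begin{lemma}\label{graded}
Let $\mathfrak a=\bigoplus_{i\ge-\mu}\mathfrak a_i$ be a graded Lie algebra
with $\mathfrak a_0=\K E$ and $\dim\mathfrak a_{-1}\ge2$. Suppose that
$[E,v]=iv$ for $v\in\mathfrak a_i$, $i<0$. Then
$[\mathfrak a_{-1},\mathfrak a_1]=0$.
\end{lemma}
{\bf Proof.} Otherwise there are $Y\in\mathfrak a_{-1}$ and
$X\in\mathfrak a_1$ with $[Y,X]=2E$. Write $y={\rm ad}\,Y$ and
$x={\rm ad}\,X$. Choose $v\in\mathfrak a_{-1}\setminus\K Y$, and let $n\ge0$ be
the largest integer with $y^nv\ne0$. Since $y^jv$ has degree $-j-1$,
\[
y^{n+1}xv=xy^{n+1}v+\sum_{j=0}^n y^{n-j}[y,x]y^jv=-(n+1)(n+2)\,y^nv.
\]
On the other hand $xv=cE$ for some $c\in\K$, so that $yxv=cY$ and $y^2xv=0$.
For $n\ge1$ the displayed formula gives $y^nv=0$, and for $n=0$ it gives
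$v\in\K Y$. Both are impossible. \hfill$\Box$

\subsection{Realizations by vector fields}

We shall use Lie's theorem on transitive actions (see \cite[Chapter
2]{ol95}). Suppose that two finite-dimensional Lie algebras of germs of vector
fields are transitive at points $o$ and $o'$. Then any isomorphism between them
which maps one isotropy algebra onto the other is induced by a local
diffeomorphism taking $o$ to $o'$.

\begin{thm}\label{rigid}
Let $H$ be a bracket-generating distribution of rank at least two on an
$n$-dimensional manifold, let $\g$ be a Lie algebra of vector fields preserving
$H$, and let $o$ be a point. Suppose that
\begin{itemize}
\item[{\rm(i)}] $\dim\g(w)$ is constant near $o$;
\item[{\rm(ii)}] for $w$ near $o$ and $X\in\h(w)$, the restriction of $A_X(w)$
to $H(w)$ is a scalar;
\item[{\rm(iii)}] for some $E\in\h(o)$ this scalar equals $1$.
\end{itemize}
Then the $H^i$ have constant rank near $o$. On a neighbourhood of $o$ the
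algebra $\g$ is transitive and has dimension $n+1$.

If $(H',\g',o',E')$ also satisfies these hypotheses, then every graded
isomorphism $\m(o)\to\m(o')$ is induced by a local diffeomorphism taking
$o,H,\g,E$ to $o',H',\g',E'$. In particular, $\g$ is locally equivalent to
$\dd(\m(o))$.
\end{thm}
{\bf Proof.} {\it Step 1: transitivity.} Let $V_1,V_2,\ldots$ be a local frame
of $H$. By (iii),
\[
[V_a,E]=V_a+\sum_b f_a^bV_b,\qquad f_a^b(o)=0.
\]
Let $W$ be an iterated bracket of $i$ of the fields $V_a$. Then $[W,E]-iW$ is a
sum of brackets in which one entry has been replaced by some $f^b_aV_b$. Each
of them equals $f_a^b$ times a bracket of length $i$, plus a combination of
shorter brackets with functions as coefficients. Hence $A_E(o)$ preserves the
spaces $H^i(o)$, and
\begin{equation}\label{weights}
A_E(o)\ \mbox{ acts on }\ H^i(o)/H^{i-1}(o)\ \mbox{ as multiplication by }\ i.
\end{equation}
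So $A_E(o)$ is invertible, and by Lemma~\ref{image} the algebra $\g$ is
transitive near $o$. Its flows preserve $H$, and therefore the $H^i$ have
constant rank near $o$.

{\it Step 2: the filtration.} Fix a point $w$ near $o$ and define, for
$i\ge0$,
\[
\g^{-i}=\{X\in\g: X(w)\in H^i(w)\},\qquad
\g^{i+1}=\{X\in\g^i:[X,\g^{-1}]\subset\g^i\}.
\]
Thus $\g^0=\h(w)$, and $\g^{-\mu}=\g$ for some $\mu$. We recall why
$[\g^i,\g^j]\subset\g^{i+j}$.

Let $X\in\g^{-i}$ and $Y\in\g^{-j}$ with $i,j\ge1$. Choose sections $\tilde X$
of $H^i$ and $\tilde Y$ of $H^j$ with the same values at $w$ as $X$ and $Y$.
Then $[X-\tilde X,Y-\tilde Y](w)=0$. Since $\g$ preserves $H^i$ and $H^j$, this
gives
\[
[X,Y](w)\equiv-[\tilde X,\tilde Y](w)\pmod{H^{i+j-1}(w)}.
\]
So $[\g^{-i},\g^{-j}]\subset\g^{-i-j}$, and $X\mapsto-X(w)$ induces an
isomorphism of $\bigoplus_{i<0}\g^i/\g^{i+1}$ onto $\m(w)$. In particular,
\begin{equation}\label{gen}
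\g^{-j-1}=\g^{-j}+[\g^{-1},\g^{-j}]\qquad(j\ge1),
\end{equation}
and $\g^{-1}$ generates $\g$. The inclusion $[\g^i,\g^{-1}]\subset\g^{i-1}$ now
holds for every integer $i$: for $i=0$ because $\g$ preserves $H$, and for
$i>0$ by definition. Induction on $j$, using (\ref{gen}) and the Jacobi
identity, gives $[\g^i,\g^{-j}]\subset\g^{i-j}$ for all $i$ and all $j\ge1$.

For $i,j\ge0$ we use induction on $i+j$, the case $i=j=0$ being clear. If
$i+j>0$, the induction hypothesis gives $[\g^i,\g^j]\subset\g^{i+j-1}$ and
\[
[[\g^i,\g^j],\g^{-1}]\subset[\g^{i-1},\g^j]+[\g^i,\g^{j-1}]\subset\g^{i+j-1}.
\]
These two inclusions say that $[\g^i,\g^j]\subset\g^{i+j}$.

{\it Step 3: the Taylor series.} The space $\g^1$ consists of those
$X\in\h(w)$ for which $A_X(w)$ vanishes on $H(w)$. By (ii),
$\dim\g^0/\g^1\le1$. We claim that $[\g^1,\g^{-1}]\subset\g^1$.

If $\g^0=\g^1$, this holds by the definition of $\g^1$. Otherwise consider the
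graded algebra $\bigoplus\g^i/\g^{i+1}$. Its part of degree zero is spanned by
an element which acts as $-1$ in degree $-1$, and hence as $i$ in each degree
$i<0$. The claim then follows from Lemma~\ref{graded}.

Since $\g^{-1}$ generates $\g$, the space $\g^1$ is an ideal of $\g$. Its
elements vanish at $w$. If a field vanishes at $w$ to a finite positive order,
then by transitivity its bracket with a suitable element of $\g$ vanishes to
lower order. Hence every element of $\g^1$ has zero Taylor series at $w$. We
conclude that, {\it at every point $w$ near $o$, the Taylor series of the
elements of $\g$ form a space of dimension at most $n+1$}.

{\it Step 4: the dimension.} Put $X_0=E$ and choose $X_1,\ldots,X_n\in\g$ whose
values at $o$ are independent. The $1$-jets of $X_0,\ldots,X_n$ are independent
at $o$, and hence at every point of a small connected coordinate neighbourhood
$U$. Let $X\in\g$. By Step 3 there are unique functions $c_0,\ldots,c_n$ on $U$
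such that
\[
\partial^\beta X(w)=\sum_{i=0}^n c_i(w)\,\partial^\beta X_i(w)
\qquad\mbox{for all $w\in U$ and all multi-indices $\beta$}.
\]
The equations with $|\beta|\le1$ show that the $c_i$ are smooth.
Differentiating these equations and comparing with those for $|\beta|\le2$, we
obtain $\sum_i(\partial_jc_i)\,\partial^\beta X_i=0$ for $|\beta|\le1$.
Therefore the $c_i$ are constant, and $X_0,\ldots,X_n$ form a basis of
$\g|_U$.

{\it Step 5: the realization.} Replace $\g$ by $\g|_U$ and take $w=o$. Then
$\g^1=0$ and $\h(o)=\K E$. The operator ${\rm ad}\,E$ acts on $\g^i/\g^{i+1}$
as the scalar $i$. These scalars are distinct, so ${\rm ad}\,E$ is
diagonalizable. Its eigenspaces grade $\g$ and identify it with its associated
graded algebra $\m(o)\oplus\K E$.

The same is true of $\g'$. A graded isomorphism $\m(o)\to\m(o')$ therefore
extends to an isomorphism $\psi:\g\to\g'$ with $\psi(E)=E'$. By Lie's theorem,
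$\psi$ is induced by a local diffeomorphism $\Phi$. We have
$\Phi_*(X(o))=(\psi X)(o')$, so $\Phi$ induces the given isomorphism of symbol
algebras. The distributions $\Phi_*H$ and $H'$ are invariant under the
transitive algebra $\g'$ and agree at $o'$, so they agree near $o'$. For the
last assertion take $\g'=\dd(\m(o))$. \hfill$\Box$

\section{Classification of pseudo-stabilizing algebras}

The cases of the problem which were solved earlier are the following.

\begin{center}
\begin{tabular}{llll}
Olver \cite{ol94,ol95} & $p=q=1$ & all $k$ & point transformation groups\\[1mm]
Olver \cite{ol97} & all $p,q$ & $k=0$ & point transformation groups
\end{tabular}
\end{center}

\noindent Our proofs do not use these results. We treat an arbitrary tower
first, and then make the answer explicit for jets of submanifolds.

\subsection{Arbitrary towers}

\begin{thm}\label{towers}
Let $\g$ be a Lie algebra of symmetries of a tower in which $H_k$ is
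bracket-generating, and let $n=\dim M_k$.

If $\g$ pseudo-stabilizes at order $k$ at $z$, then near $z_k$ the pair
$(H_k,\g)$ is equivalent to the left-invariant distribution with symbol algebra
$\m=\m(z_k)$, together with the algebra $\dd(\m)$.

Conversely, let $(H_k,\g)$ have this form on an open set $U\subset M_k$. Then,
above $U$, we have $s_k=s_{k+1}=n$ everywhere, and $s_l=n+1$ on a dense open
set for each $l\ge k+2$.
\end{thm}
{\bf Proof.} The first assertion follows from Lemma~\ref{reduction} and
Theorem~\ref{rigid}.

For the converse, note that $s_k=n$ on $U$ and $s_l\le n+1$ above $U$. Let
$w\in U$, and let $E$ be the generator of the isotropy algebra at $w$ which
acts on $H_k(w)$ as the identity. By (\ref{lift}), $E$ vanishes on the whole
fibre $\pi^{-1}(w)$. Hence $s_{k+1}=n$.

At a point $L$ of this fibre, $A_E(L)$ is zero on the non-zero subspace
$\ker\pi_*$ of $H_{k+1}(L)$, and it induces the identity on the quotient. So it
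is not a scalar on $H_{k+1}(L)$. By (T2) and (\ref{lift}), $E$ is non-zero on a
dense subset of $\pi^{-1}(L)$, and at these points $s_{k+2}=n+1$. The assertion
follows, since $s_l$ is lower semicontinuous and non-decreasing in $l$.
\hfill$\Box$

\medskip
In particular, the theorem solves the problem for integral curves of any
bracket-generating distribution. For instance, the Hilbert--Cartan equation
$v'=(u'')^2$ defines a distribution of rank two in the space with coordinates
$(x,u,u',u'',v)$. The prolongations of the fields
\[
\partial_x,\quad \partial_u,\quad \partial_v,\quad x\partial_u,\quad
x^2\partial_u+4u'\partial_v,\quad x\partial_x+3u\partial_u+3v\partial_v
\]
span an algebra $\dd(\m)$ of its symmetries, with generic orbit dimensions
$5,5,6,6,\ldots$

\subsection{Point and contact vector fields}

The algebra $\dd_k$ defined in (\ref{model}) has dimension
\[
\dim\dd_k=p+q\binom{p+k}{k}+1=\dim J^k+1.
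\]
The prolongations of the fields $\partial_{x^i}$ and $x^\alpha\partial_{u^a}$
form a frame on the coordinate chart of $J^k$, and they annihilate the
derivatives $u^a_\beta$ with $|\beta|>k$. Furthermore,
$\Delta u^a_\beta=(k+1-|\beta|)u^a_\beta$. This gives the orbit dimensions and
invariants listed in Table 1, where $\omega$ is any fixed derivative of order
$k+2$ and we take $\omega\ne0$.

\begin{center}
{\bf Table 1.} {\it Orbit dimensions and differential invariants of $\dd_k$}

\medskip
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}\hline
Order & $s_l$ & New invariants of order $l$\\ \hline
$l\le k$ & $\dim J^l$ & none\\
$l=k+1$ & $\dim J^k$ & $u^a_\beta,\quad |\beta|=l$\\
$l\ge k+2$ & $\dim J^k+1$ &
$\omega^{k+1-l}u^a_\beta,\quad |\beta|=l,\ \ u^a_\beta$ other than $\omega$\\
\hline
\end{tabular}
\end{center}

Thus $\dd_k$ pseudo-stabilizes at order $k$. We now show that it is the only
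algebra which does so.

\begin{thm}\label{main}
Let $p,q\ge1$.
\begin{itemize}
\item[{\rm(a)}] Let $\g$ be a Lie algebra of vector fields on a manifold of
dimension $p+q$, acting on jets of $p$-dimensional submanifolds. If $\g$
pseudo-stabilizes at order $k\ge0$ at $z$, then there are coordinates $(x,u)$
on a neighbourhood of $z_0$ in which $\g$ coincides with $\dd_k$.
\item[{\rm(b)}] Let $q=1$ and let $\g$ be a Lie algebra of contact vector
fields. If $\g$ pseudo-stabilizes at order $k\ge1$ at $z$, then a contact
transformation defined near $z_1$ takes $\g$ onto the first prolongation of
$\dd_k$.
\end{itemize}
\end{thm}
{\bf Proof.} Put $r=0$ in case (a) and $r=1$ in case (b). Write $o=z_k$ and
$H=H_k$. Choose coordinates $(x,u)$ in which $o$ is the $k$-jet of the
submanifold $u=0$ at $x=0$, and form the algebra $\dd_k$ in these coordinates.

By Lemma~\ref{reduction}, the prolongation of $\g$ to $J^k$ satisfies the
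hypotheses of Theorem~\ref{rigid} at $o$, with some element $E$. So does the
prolongation of $\dd_k$, with the element $\Delta$. Indeed, $\Delta$ spans the
isotropy algebra at $o$, and it acts as the identity on
\[
H(o)=\langle\partial_{x^i},\ \partial_{u^a_\alpha}\mid|\alpha|=k\rangle .
\]
The other points of the chart are obtained from $o$ by translations of $x$ and
polynomial translations of $u$ of degree at most $k$, and these preserve
$\dd_k$.

Applying Theorem~\ref{rigid} to the identity map of $\m(o)$, we obtain a local
diffeomorphism $\Phi$ of $J^k$ which fixes $o$, preserves $H$, takes $\g$ to
$\dd_k$ and $E$ to $\Delta$, and induces the identity on each
$H^i(o)/H^{i-1}(o)$. It remains to show that $\Phi$ descends to $J^r$.

Let $F$ be the distribution tangent to the fibres of $J^k\to J^r$. Both
algebras preserve $F$, so $F(o)$ is invariant under $A_E(o)$ and under
$A_\Delta(o)$. Consequently $F(o)$ and $\Phi_*F(o)$ are both invariant under
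$A_\Delta(o)$. They also define the same subspace of $H^i(o)/H^{i-1}(o)$ for
every $i$.

By (\ref{weights}), $A_\Delta(o)$ is diagonalizable, and its eigenspace with
eigenvalue $i$ projects isomorphically onto $H^i(o)/H^{i-1}(o)$. An invariant
subspace is the sum of its intersections with the eigenspaces. Hence
$\Phi_*F(o)=F(o)$. The distributions $\Phi_*F$ and $F$ are invariant under the
transitive algebra $\dd_k$, so they coincide near $o$.

Thus $\Phi$ covers a local diffeomorphism $\varphi$ of $J^r$, and $\varphi$
takes $\g$ onto $\dd_k$. This proves (a). In case (b), the inverse image in
$J^k$ of the contact distribution of $J^1$ is the term $H^k$ of the flag of
$H$. This term is preserved by $\Phi$, and so $\varphi$ is a contact
transformation. \hfill$\Box$

\subsection{The order of stabilization}

In this subsection $\g$ consists of analytic point or contact vector fields on
a connected manifold, and $s_k$ denotes the maximal orbit dimension.

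\begin{thm}\label{stop}
Exactly one of the following holds.
\begin{itemize}
\item[{\rm(a)}] The sequence $s_k$ increases strictly until it reaches
$\dim\g$. If $\dim\g=\infty$, it increases strictly at every order.
\item[{\rm(b)}] For some $k$, the algebra $\g$ is isomorphic to $\dd_k$ and is
equivalent to it near a generic point.
\end{itemize}
\end{thm}
{\bf Proof.} By Table 1 the two cases exclude each other. Suppose that
$s_k=s_{k+1}$. If $s_m>s_k$ for some $m$, then Theorem~\ref{main} applies at
every regular point of $J^m$. This gives (b), because an analytic field is
determined by its restriction to an open set.

Otherwise $s_l=s_k$ for all $l\ge k$, and we must show that $\dim\g=s_k$. Take
$w\in J^k$ with $s_k(w)=s_k$, and let $X\in\h(w)$. At every jet above $w$ the
orbit dimension is $s_k$, so $X$ vanishes at all these jets. Choose coordinates
in which $w$ is the jet of $u=0$ at $x=0$. Let $Q(x,u,u_x)$ be the
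characteristic of $X$, with components
$Q^a=X(u^a)-\sum_i u^a_iX(x^i)$. The total derivatives of $Q$ are the values of
the contact forms on the prolongations of $X$, so they all vanish above $w$.

By analyticity, $Q(x,f(x),f_x(x))$ vanishes identically near $x=0$ for every
polynomial $f$ with zero $k$-jet at $0$. Take $f=(x^1)^{k+1}f_1$, where $f_1$
is an affine map with small coefficients. The $1$-jets of these functions at
points $x$ near $0$ with $x^1\ne0$ fill an open set. Hence $Q=0$ and $X=0$.
Thus $\h(w)=0$ and $\dim\g=s_k$. \hfill$\Box$

\medskip
For a finite-dimensional algebra of point vector fields, let $\nu$ be the order
of stabilization, that is, the least integer with $s_\nu=\dim\g$. In case (a)
we obtain
\begin{equation}\label{order}
\nu\le\dim\g-s_0.
\end{equation}
Equality holds for
$\langle\partial_{x^i},\partial_{u^a},(x^1)^j\partial_{u^1}\mid j\le\nu\rangle$.
In case (b) we have $\nu=k+2$ and
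$\dim\g-s_0=q\bigl(\binom{p+k}{k}-1\bigr)+1$. So (\ref{order}) fails exactly
for $\dd_0$ and for the planar algebras $\dd_k$, and in these cases it fails
by one.

\subsection{Growth of the orbit dimensions}

Pseudo-stabilization means that the increment $d_k=s_k-s_{k-1}$ vanishes and
later becomes positive. We now bound the amount by which the increments can
rise in general. Bounds obtained by differentiating invariants go back to
Green \cite{gr} for curves and to Olver \cite{ol94}. The point of the next
theorem is that no invariant differential operators are assumed to exist at the
orders considered, and that the total loss is bounded in terms of $p$ alone.

Let $\g$ be any Lie algebra of point vector fields and let $z\in J^m$ be
regular. For $1\le k\le m$, let $\Sigma_k$ be the kernel of
$\pi_*:\g(z_k)\to\g(z_{k-1})$. It has dimension $d_k$, and we write its
elements in jet coordinates as $(\sigma^a_\alpha)_{|\alpha|=k}$. For a vector
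$\sigma$ of this form of order $k+1$, put
$(\iota_i\sigma)^a_\alpha=\sigma^a_{\alpha+1_i}$. Define
\[
\Sigma_k^{(1)}=\{\sigma:\iota_i\sigma\in\Sigma_k\ \mbox{for}\ i=1,\ldots,p\},
\qquad
\delta_k=\dim\Sigma_{k+1}-\dim\bigl(\Sigma_{k+1}\cap\Sigma_k^{(1)}\bigr).
\]

\begin{thm}\label{growth}
We have $\delta_1+\cdots+\delta_{m-1}\le p^2$, and at most $p$ of these numbers
are non-zero. For every $p$ the bound $p^2$ is attained.
\end{thm}
{\bf Proof.} Let $D_i$ be the total derivatives. For $0\le k<m$, let
$\Lambda_k\subset\K^p$ be the span of the vectors
$(D_1I,\ldots,D_pI)(z_{k+1})$, where $I$ runs over the local invariants of $\g$
near $z_k$. These spaces increase with $k$.

Let $k\ge1$ and $X\in\h(z_k)$. Put $\sigma=X(z_{k+1})$; every element of
$\Sigma_{k+1}$ arises in this way. Put $\xi^j=X(x^j)$, and let $\Xi(X)$ be the
matrix $(D_i\xi^j)(z)$. The prolongation of $X$ satisfies
$[X,D_i]=-\sum_j(D_i\xi^j)D_j$. For an invariant $I$ on $J^k$ we therefore
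have, at the point $z$,
\[
dI(\iota_i\sigma)=X(D_iI)=-\sum_j(D_i\xi^j)\,D_jI.
\]
The common kernel of the $dI$ is $\g(z_k)$. Hence $\sigma\in\Sigma_k^{(1)}$ if
and only if $\Xi(X)$ vanishes on $\Lambda_k$, and so
\begin{equation}\label{delta}
\delta_k=\dim\{\Xi(X)|_{\Lambda_k}:X\in\h(z_k)\}.
\end{equation}
If $I$ has order less than $k$, then $dI(\iota_i\sigma)=0$. Thus $\Xi(X)$
always vanishes on $\Lambda_{k-1}$, and
\[
\delta_k\le p\,(\dim\Lambda_k-\dim\Lambda_{k-1}).
\]
Since $\dim\Lambda_k\le p$, the first two assertions follow.

For the last one, take as dependent variables the components of $p$ vector
fields $u_1(x),\ldots,u_p(x)$ on $\K^p$. Let $\g$ be spanned by the affine
algebra of $\K^p$, acting naturally, and by the translations of each $u_a$ by
divergence-free affine vector fields. The functions ${\rm div}\,u_a$ are
invariants, so $\Lambda_1=\K^p$ at a generic point. The translations act
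transitively on the $1$-jets with a given base point $x$ and given divergences.
Hence any affine vector field vanishing at the base point of $z$ can be
corrected by a translation to an element of $\h(z_1)$. So $\Xi$ maps $\h(z_1)$
onto the space of all matrices, and (\ref{delta}) gives $\delta_1=p^2$.
\hfill$\Box$

\medskip
To state this numerically, let $R$ be the polynomial ring in $p$ variables and
put $N_k=\dim R_k=\binom{p+k-1}{k}$. Any integer $b\ge0$ has a unique expansion
$b=\sum_{i=1}^k\binom{b_i}{i}$ with $b_k>\cdots>b_1\ge0$; put
$b^{\langle k\rangle}=\sum_{i=1}^k\binom{b_i+1}{i+1}$. Macaulay's theorem for
free modules \cite{mac,hul} states that if $W\subset R_k^{\,q}$ has codimension
$aN_k+b$, where $0\le b<N_k$, then $R_1W$ has codimension at most
$aN_{k+1}+b^{\langle k\rangle}$ in $R_{k+1}^{\,q}$. If $W$ is the annihilator
of $\Sigma_k$, then $R_1W$ is the annihilator of $\Sigma_k^{(1)}$. Therefore,
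writing $d_k=aN_k+b$, we have
\[
d_{k+1}\le aN_{k+1}+b^{\langle k\rangle}+\delta_k,\qquad
\sum_k\delta_k\le p^2.
\]

\section{Concluding remarks}

Our results may be summarized as follows.

\begin{enumerate}
\item For each $p,q\ge1$ and $k\ge0$ there is exactly one Lie algebra of point
vector fields, up to local equivalence, which pseudo-stabilizes at order $k$.
It is the solvable algebra $\dd_k$ of dimension $p+q\binom{p+k}{k}+1$.
\item No further local examples arise from contact vector fields, from
infinite-dimensional or intransitive algebras, or from smooth non-analytic
vector fields.
\item For integral curves of a bracket-generating distribution, the algebras
which pseudo-stabilize at order $k$ are exactly those which act on $M_k$ as the
translations and dilations of a graded nilpotent group.
\item For any algebra of point vector fields, the increments of the orbit
dimensions obey Macaulay's bound at all but at most $p$ orders, and the total
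excess is at most $p^2$.
\end{enumerate}

This gives a simple rule for computations with analytic algebras. If
$s_k=s_{k+1}$, then the orbit dimensions have stabilized, unless
$s_k=\dim J^k$ and $\dim\g=s_k+1$. In that one case the algebra is $\dd_k$ in
suitable coordinates, and its differential invariants are those of Table 1.

\end{document}
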